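\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\VN}{\mathcal{N}}
\newcommand{\bs}{\backslash}
\newcommand{\lb}{\underline{\beta}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sub}{Sub}

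\title[Isoperimetric Inequalities and $L^2$-Betti Numbers]{On Isoperimetric Inequalities and $L^2$-Betti Numbers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a contractible Riemannian manifold covering a closed manifold with non-zero $k$th $L^2$-Betti number. We show that the volume of a domain in any manifold $\Gamma\bs X$ is bounded linearly by the area of its boundary and the $k$th $L^2$-Betti number of $\Gamma$. This answers Bowen's question of whether residual finiteness can be removed from his lower bound on Cheeger constants. In addition, we bound the number of small eigenvalues of $\Gamma\bs X$ by the same $L^2$-Betti number. Finally, we prove that a torsion-free Kleinian group of infinite covolume in $\Hy^4$ with $r$ defining relators has critical exponent at most $3-c/(1+r)^2$, where $c>0$ is universal and the power $2$ is optimal.
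\end{abstract}

\maketitle

\section{Introduction}

Given a complete Riemannian manifold $M$, let $h(M)$ be the infimum of the ratios $\area(\partial\Omega)/\vol(\Omega)$ over the compact smooth domains $\Omega\subseteq M$. In infinite volume this is the Cheeger constant, and the bottom $\lambda_0(M)$ of the spectrum of the Laplacian is at least $h(M)^2/4$ \cite{Che70}. This article studies how far these quantities are controlled by the fundamental group of $M$ once the universal cover is fixed. The first results of this kind are due to R. Phillips and P. Sarnak \cite{PS85} and to P. Doyle \cite{Doy88}, who bounded $\lambda_0$ from below for quotients of $\Hy^n$ by classical Schottky groups, for $n\geq 4$ and $n=3$ respectively.

L. Bowen found that $L^2$-Betti numbers give such bounds in much greater generality. Let $X$ be a contractible complete Riemannian manifold, and call a subgroup of $\Isom(X)$ \emph{geometric} if it acts freely and properly discontinuously. We assume throughout that there is a geometric subgroup $\Lambda$ with compact quotient, and we set
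\[
\beta_k(X):=\frac{\beta_k^{(2)}(\Lambda)}{\vol(\Lambda\bs X)}.
\]
For a residually finite group $\Gamma$, write $\lb_k(\Gamma)$ for the lower limit of $b_k(N)/|\Gamma:N|$ along the net of its finite index normal subgroups. Bowen proved in \cite[Theorem 1.2]{Bow15} that if $\Lambda$ is residually finite and $\beta_k(X)>0$, then $h(\Gamma\bs X)$ is bounded away from zero over all residually finite geometric $\Gamma$ whose finitely generated subgroups have $\lb_k=0$. His proof passes to finite covers and to a Benjamini--Schramm limit. He left open whether residual finiteness can be dropped, either for $\Lambda$ or for $\Gamma$ \cite[Remark 3]{Bow15}. For a general $\Gamma$ we read the vanishing hypothesis with $\beta_k^{(2)}$ in place of $\lb_k$; the two agree on residually finite groups with finite classifying space \cite{Luc94}. Both parts of the question are answered by the following inequality.

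\begin{thm}\label{thm: main}
Let $X$ and $\Lambda$ be as above and $k$ a positive integer. There is a constant $C$ such that for every geometric subgroup $\Gamma$ of $\Isom(X)$ and every compact smooth domain $\Omega\subseteq\Gamma\bs X$,
\[
\beta_k(X)\vol(\Omega)\leq \beta_k^{(2)}(\Gamma)+C\area(\partial\Omega).
\]
If $\Gamma$ is residually finite, the same holds with $\lb_k(\Gamma)$ in place of $\beta_k^{(2)}(\Gamma)$.
\end{thm}

\begin{cor}\label{cor: Bowen}
Suppose that $\beta_k(X)>0$. There is $\varepsilon>0$ such that $h(\Gamma\bs X)\geq\varepsilon$ for every geometric subgroup $\Gamma$ satisfying one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\beta_k^{(2)}(\Gamma)=0$; or
\item each finitely generated subgroup of $\Gamma$ either has $\beta_k^{(2)}=0$, or is residually finite with $\lb_k=0$.
\end{enumerate}
\end{cor}

Condition (i) asks nothing of the subgroups of $\Gamma$, so it goes beyond \cite{Bow15} even when $\Isom(X)$ is linear. Moreover, $C$ can be read off a cell structure of $\Lambda\bs X$, which provides the explicit bounds suggested in \cite[Remark 4]{Bow15}. We carry out one case, in which equality holds when $\Omega$ is a closed manifold.

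\begin{thm}\label{thm: explicit}
Every compact smooth domain $\Omega$ in a complete hyperbolic $4$-manifold with fundamental group $\Gamma$ satisfies
\[
\vol(\Omega)\leq\frac{4\pi^2}{3}\,\beta_2^{(2)}(\Gamma)+4\area(\partial\Omega).
\]
\end{thm}

Theorem \ref{thm: main} also has content when $\beta_k^{(2)}(\Gamma)$ is merely finite. P. Buser \cite{Bus77}, and in sharp form J.-P. Otal and E. Rosas \cite{OR09}, bounded the number of small eigenvalues of a hyperbolic surface by its topology. In higher dimensions, U. Hamenst\"adt \cite{Ham04} obtained a bound for geometrically finite manifolds in terms of the volume of a neighbourhood of the convex core. The next result needs no hypothesis on the geometry of the quotient.

\begin{thm}\label{thm: eigenvalues}
Suppose that $\beta_k(X)>0$. There are $\varepsilon,C>0$ such that for every geometric subgroup $\Gamma$, the spectral subspace of the Laplacian on $L^2(\Gamma\bs X)$ for the interval $[0,\varepsilon]$ has dimension at most $C\beta_k^{(2)}(\Gamma)$. In particular, if $\beta_k^{(2)}(\Gamma)$ is finite and $\lambda_0(\Gamma\bs X)=0$, then $\Gamma\bs X$ has finite volume.
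\end{thm}

Furthermore, in rank one the last statement has a sharp quantitative form. Let $X$ be $\Hy^{2k}$ or $\Hy^k_{\C}$, with maximal sectional curvature $-1$, and let $\delta_X$ be $2k-1$ or $2k$, respectively. We denote by $\delta(\Gamma)\leq\delta_X$ the critical exponent of $\Gamma$. For a non-elementary Kleinian group it is the Hausdorff dimension of the conical limit set \cite{BJ97}. M. Burger and R. Canary \cite{BC94} showed that for geometrically finite hyperbolic manifolds of dimension at least three, $\lambda_0$ is at least a constant over the squared volume of a neighbourhood of the convex core. We replace this volume by an invariant of the abstract group.

\begin{thm}\label{thm: exponent}
Let $X$ be $\Hy^{2k}$ or $\Hy^k_{\C}$ with $k\geq2$. There is $c>0$ such that every geometric subgroup $\Gamma$ of infinite covolume satisfies
\[
h(\Gamma\bs X)\geq\frac{c}{1+\beta_k^{(2)}(\Gamma)}\qquad\mbox{and}\qquad \delta(\Gamma)\leq\delta_X-\frac{c}{\bigl(1+\beta_k^{(2)}(\Gamma)\bigr)^2}.
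\]
\end{thm}

\begin{cor}\label{cor: fp}
A finitely presented discrete subgroup of $\Isom(\Hy^4)$ or $\Isom(\Hy^2_{\C})$ with critical exponent $\delta_X$ is a lattice. A torsion-free discrete subgroup with $r$ defining relators that is not a lattice has critical exponent at most $\delta_X-c/(1+r)^2$.
\end{cor}

Thus the limit set of a convex cocompact group of infinite covolume in $\Hy^4$ cannot be deformed to have dimension arbitrarily close to $3$. The power $2$ is optimal, and finite presentability cannot be weakened to finite generation (see Remark \ref{rem: sharp}).

Finally, we explain where the method comes from. In his algebraic proof of Gaboriau's theorem on normal subgroups, P. S\'anchez-Peralta compares von Neumann dimensions over a group and over a subgroup: a module supported on $n$ cosets has dimension at most $n$ times that of the module it generates over the whole group \cite[Theorem 5.1 and Claim 5.1.1]{SP23}. This comparison does not use normality. Applied to F\o lner sets of cosets, it gives the discrete model of Theorem \ref{thm: main}.

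\begin{thm}\label{thm: coamenable}
Let $\Lambda$ be any countable group, $\Gamma$ a co-amenable subgroup of infinite index and $k$ a positive integer. If $\beta_k^{(2)}(\Gamma)$ is finite, then $\beta_k^{(2)}(\Lambda)=0$.
\end{thm}

For $\Gamma$ trivial this is due to J. Cheeger and M. Gromov \cite{CG86}, and for $\Gamma$ normal to D. Gaboriau \cite[Th\'eor\`eme 6.6]{Gab02}. To reach Theorem \ref{thm: main} we replace finite sets of cosets by relatively compact subsets of $\Gamma\bs\Isom(X)$. Counting dimensions along F\o lner sets goes back to \cite{CG85,CG86,DM98}, and R. Tucker-Drob recently used a related count for the conjugation action to show that inner amenable groups have vanishing $L^2$-Betti numbers \cite{TD26}. Moving homology across a pair of commuting actions is an idea of \cite{Gab02,Sha04,Sau06}.

\subsection*{Organization of the paper}

Section \ref{sec: prelims} fixes the notation and collects the results that we quote. In Section \ref{sec: dimension} we prove Theorem \ref{thm: coamenable} and extend the comparison of dimensions to two discrete subgroups of $\Isom(X)$. In Section \ref{sec: transfer} we carry cycles from one of these subgroups to the other. Section \ref{sec: proof} contains the isoperimetric inequalities, and Section \ref{sec: criteria} their consequences for spectra and critical exponents.

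\section{Preliminaries}\label{sec: prelims}

Throughout, chains have complex coefficients and $k$ is a positive integer.

\subsection{Von Neumann dimension}

Let $H$ be a countable group and $T$ a finite set. We write $HT$ for the free left $H$-set on $T$, and regard its elements as the standard basis of $\ell^2(HT)$. A closed invariant subspace $V\subseteq\ell^2(HT)$ with orthogonal projection $\pr_V$ has dimension
\[
\dim_H V:=\sum_{\sigma\in T}\langle\pr_V\sigma,\sigma\rangle .
\]
The rank $\rk_H A$ of a bounded equivariant operator is the dimension of $\overline{\im A}$. The number $\beta_k^{(2)}(H)$ is L\"uck's dimension of $\Tor_k^{\C[H]}(\VN(H),\C)$, where $\VN(H)$ is the group von Neumann algebra.

Let $P_\bullet$ be a free resolution of $\C$ over $\C[H]$ with countable bases $\Sigma_j$. Then $\ell^2(H)\otimes_{\C[H]}P_j$ is the union of the spaces $\ell^2(HT)$ for $T\subseteq\Sigma_j$ finite. Given a finite $T\subseteq\Sigma_k$, let $Z_T$ be the space of cycles of this complex that lie in $\ell^2(HT)$, and let $B_T$ be the closure of the space of boundaries that lie in $\ell^2(HT)$.

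\begin{lem}\label{lem: betti_formula}
With the above notation, $\beta_k^{(2)}(H)=\sup_T(\dim_H Z_T-\dim_H B_T)$.
\end{lem}

\begin{proof}
L\"uck's dimension is additive and continuous under directed unions, and the kernel of a finite matrix has the same dimension over $\VN(H)$ as over $\ell^2(H)$ \cite[Theorems 6.7 and 6.24]{Luc02}. The $k$th homology of $\VN(H)\otimes_{\C[H]} P_\bullet$ is the directed union, over $T$, of the cycles supported on $T$ modulo the boundaries supported on $T$. These cycles have dimension $\dim_H Z_T$. For $U\subseteq\Sigma_{k+1}$ finite, let $\partial_U$ be the restriction of $\partial$ to the coordinates in $U$, and let $q$ delete the coordinates in $T$. With either coefficients, the boundaries supported on $T$ form the directed union of the modules $\partial_U(\ker q\partial_U)$. These have dimension $\rk_H\partial_U-\rk_H q\partial_U$, after taking closures in the case of $\ell^2(H)$. Hence the boundaries over $\VN(H)$ have dimension $\dim_H B_T$.
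\end{proof}

We shall use L\"uck's approximation theorem in the following form.

\begin{thm}[\cite{Luc94}]\label{thm: approximation}
Let $N_1\geq N_2\geq\dots$ be finite index normal subgroups of $H$ with trivial intersection, and $A$ a finite matrix over $\Z[H]$. If $A_i$ is the linear map induced by $A$ over $\C[H/N_i]$, then $\rk_{\C}(A_i)/|H:N_i|$ converges to $\rk_H A$.
\end{thm}

\subsection{The isometry group}\label{subsec: setting}

Set $G:=\Isom(X)$. It is a second countable Lie group acting properly on $X$, and its geometric subgroups are its torsion-free discrete subgroups. Since $\Lambda$ is a cocompact lattice, $G$ is unimodular. We normalize its Haar measure $m$ so that $m(G/\Lambda)$ equals $v:=\vol(\Lambda\bs X)$.

Let $\Gamma$ be a geometric subgroup and $M:=\Gamma\bs X$. We identify functions on $M$ with $\Gamma$-invariant functions on $X$. The group $\Gamma\times\Lambda$ acts on $G$ preserving $m$ by
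\[
(\gamma,\lambda)g:=\gamma g\lambda^{-1}.
\]
Fix a relatively compact Borel fundamental domain $D'$ for $\Lambda$. Fix also a Borel fundamental domain $D$ for $\Gamma$ such that $D\cap\Gamma Q$ is relatively compact for every compact $Q\subseteq G$. To obtain one, cover $G$ by relatively compact open sets $U_1,U_2,\dots$ that inject into $\Gamma\bs G$, and take the union of the sets $U_i\setminus\Gamma(U_1\cup\dots\cup U_{i-1})$.

Choose a smooth compactly supported $\chi\geq0$ on $X$ with $\sum_{\lambda\in\Lambda}\chi(\lambda y)=1/v$ for all $y$. Then $\int_X\chi=1$ and $\int_G\chi(g^{-1}y)\,dm(g)=1$. For a locally integrable function $f$ on $M$ we define a function on $\Gamma\bs G$ by
\[
\widehat f(\Gamma g):=\int_X f(y)\chi(g^{-1}y)\,dy.
\]
If $f$ has compact support, or takes values in $[0,1]$, then the same is true of $\widehat f$.

\begin{lem}\label{lem: averaging}
Let $f\geq0$ be integrable on $M$. Then the following holds.
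\begin{enumerate}[label=(\roman*)]
\item $\int_{\Gamma\bs G}\widehat f\,dm=\int_M f$.
\item If $f$ is locally Lipschitz and $s\in G$, then $\|\widehat f(\cdot\,s)-\widehat f\|_1\leq C_s\int_M|\nabla f|$, where $C_s$ depends neither on $\Gamma$ nor on $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For non-negative functions $u$ on $M$ and $w$ on $X$, integrating over $\Gamma\bs(G\times X)$ in two ways gives
\begin{equation}\label{eq: unfolding}
\int_{\Gamma\bs G}\int_X u(y)w(g^{-1}y)\,dy\,dm(g)=\int_M u(y)\int_G w(g^{-1}y)\,dm(g)\,dy.
\end{equation}
This proves (i). For (ii), take a compact connected smooth domain $O\subseteq X$ containing $\supp\chi$ and $s\supp\chi$. The function $\chi(s^{-1}\cdot)-\chi$ has integral zero, so the $L^1$-Poincar\'e inequality on $O$ yields
\[
|\widehat f(\Gamma gs)-\widehat f(\Gamma g)|=\Bigl|\int_O f(gy)\bigl(\chi(s^{-1}y)-\chi(y)\bigr)\,dy\Bigr|\leq C\int_O|\nabla f|(gy)\,dy.
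\]
Now apply (\ref{eq: unfolding}) with $u=|\nabla f|$ and $w=1_O$. The inner integral on its right hand side is bounded, since $1_O$ is at most $v$ times a finite sum of $\Lambda$-translates of $\chi$.
\end{proof}

\subsection{Limits of discrete subgroups}

Let $\Sub(G)$ be the compact metrizable space of closed subgroups of $G$ with the Chabauty topology. We record three known results.

\begin{thm}\label{thm: quoted}
Let $G$ be a second countable Lie group.
\begin{enumerate}[label=(\roman*)]
\item There is an open neighbourhood of the identity whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup \cite[Theorem 8.16]{Rag72}.
\item If a conjugation invariant probability measure on $\Sub(G)$ is carried by amenable subgroups, then almost every subgroup is contained in the amenable radical of $G$ \cite{BDL16}.
\item If the amenable radical of $G$ is not compact, then all $L^2$-Betti numbers of any lattice in $G$ vanish \cite{KPV15}.
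\end{enumerate}
\end{thm}

\section{Supports and Dimension Theory}\label{sec: dimension}

\subsection{The case of a subgroup}

In this subsection only, $\Lambda$ is an arbitrary countable group and $\Gamma$ is a subgroup. For $F\subseteq\Gamma\bs\Lambda$, let $\widetilde F$ be its preimage in $\Lambda$. The next lemma is the argument of \cite[Claim 5.1.1]{SP23}.

\begin{lem}\label{lem: key_discrete}
Let $F\subseteq\Gamma\bs\Lambda$ be finite and $Y\subseteq\ell^2(\Lambda T)$ a closed $\Lambda$-invariant subspace. Then every closed $\Gamma$-invariant subspace $V\subseteq Y\cap\ell^2(\widetilde FT)$ satisfies $\dim_\Gamma V\leq|F|\dim_\Lambda Y$.
\end{lem}

\begin{proof}
The number $\dim_\Gamma V$ is the sum of $\langle\pr_V t\sigma,t\sigma\rangle$ over $\sigma\in T$ and over representatives $t$ of the cosets in $F$. Each term is at most $\langle\pr_Y t\sigma,t\sigma\rangle=\langle\pr_Y\sigma,\sigma\rangle$.
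\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: coamenable}]
Take a free resolution $P_\bullet$ for $\Lambda$ with countable bases, and a finite $T\subseteq\Sigma_k$. Let $r$ be the rank of $\partial$ on $\ell^2(\Lambda T)$. Let $S\subseteq\Lambda$ be a finite set containing $1$ and the supports of the entries of this matrix.

The complex $P_\bullet$ is also a free resolution for $\Gamma$, and $\ell^2(\Gamma)\otimes_{\C[\Gamma]}P_\bullet$ is a subcomplex of $\ell^2(\Lambda)\otimes_{\C[\Lambda]}P_\bullet$. For $F\subseteq\Gamma\bs\Lambda$ finite, $\partial$ sends $\ell^2(\widetilde FT)$ to chains supported over $\widetilde FS$. By Lemma \ref{lem: key_discrete} its $\Gamma$-rank there is at most $r|FS|$. The boundaries of the subcomplex that lie in $\ell^2(\widetilde FT)$ belong to $B_T$, so their closure has $\Gamma$-dimension at most $|F|\dim_\Lambda B_T$. Therefore, by Lemma \ref{lem: betti_formula},
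\begin{align*}
\beta_k^{(2)}(\Gamma)&\geq|F||T|-r|FS|-|F|\dim_\Lambda B_T\\
&=|F|(\dim_\Lambda Z_T-\dim_\Lambda B_T)-r|FS\setminus F|.
\end{align*}

It remains to find sets with $|F|\to\infty$ and $|FS\setminus F|/|F|\to0$, for then $\dim_\Lambda Z_T=\dim_\Lambda B_T$ for all $T$. Co-amenability provides a F\o lner sequence $F_j$ in $\Gamma\bs\Lambda$, and we are done if its sizes are unbounded. Otherwise each element of $\Lambda$ preserves $F_j$ for all large $j$. Since the index is infinite, no coset then lies in infinitely many $F_j$. Hence finite unions of the $F_j$ with $j$ large give arbitrarily large sets with $FS=F$.
\end{proof}

\subsection{The case of two discrete subgroups}

We return to the setting of Subsection \ref{subsec: setting}. Let $I$ be one of the sets $\Lambda T$ or $\Gamma T$ with $T$ finite. It is a $\Gamma\times\Lambda$-set on which the other factor acts trivially. The diagonal action on $G\times I$ is free, with fundamental domain $D\times T$ in the first case and $D'\times T$ in the second.

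\begin{defn}
A \emph{field} in $\ell^2(I)$ is a family $V=(V_g)_{g\in G}$ of closed subspaces such that $V_{\theta g}=\theta V_g$ for $\theta\in\Gamma\times\Lambda$ and the matrix coefficients of $\pr_{V_g}$ are Borel in $g$. Its \emph{dimension} is
\[
\Dim V:=\int_{(\Gamma\times\Lambda)\bs(G\times I)}\langle\pr_{V_g}i,i\rangle .
\]
\end{defn}

The dimension is monotone and additive on orthogonal sums. A closed invariant subspace $Y\subseteq\ell^2(\Gamma T)$ is a constant field of dimension $v\dim_\Gamma Y$. Intersections and orthogonal complements of fields are fields, and so are the kernels and closed images of equivariant Borel families of bounded operators.

\begin{lem}\label{lem: rank_nullity}
Let $V$ be a field in $\ell^2(I)$ and $A_g\colon V_g\to\ell^2(J)$ an equivariant Borel family of bounded operators, where each of $I,J$ is of either type. Then
\[
\Dim V=\Dim\ker A+\Dim\overline{\im A}.
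\]
\end{lem}

\begin{proof}
Let $u_g$ be the partial isometry in the polar decomposition of $A_g\pr_{V_g}$. Integrate the invariant function $|\langle u_gi,j\rangle|^2$ over $(\Gamma\times\Lambda)\bs(G\times I\times J)$. Summing first over $j$ gives $\Dim(V\ominus\ker A)$, and summing first over $i$ gives $\Dim\overline{\im A}$.
\end{proof}

Lemma \ref{lem: key_discrete} now takes the following form.

\begin{lem}\label{lem: key}
For $\sigma\in T$ let $F_\sigma\subseteq\Gamma\bs G$ be a Borel set of finite measure, and set $E_g:=\{\lambda\sigma\in\Lambda T:\Gamma g\lambda\in F_\sigma\}$. Then the field $\ell^2(E_g)$ has dimension $\sum_\sigma m(F_\sigma)$. If $Y\subseteq\ell^2(\Lambda T)$ is a closed invariant subspace and $V$ is a field with $V_g\subseteq Y\cap\ell^2(E_g)$, then
\[
\Dim V\leq\sum_{\sigma\in T}m(F_\sigma)\langle\pr_Y\sigma,\sigma\rangle .
\]
\end{lem}

\begin{proof}
We integrate over $D\times T$, and note that $\sigma\in E_g$ exactly when $\Gamma g\in F_\sigma$. This gives the first assertion. Moreover, $\langle\pr_{V_g}\sigma,\sigma\rangle$ vanishes unless $\Gamma g\in F_\sigma$, and it never exceeds $\langle\pr_Y\sigma,\sigma\rangle$.
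\end{proof}

\section{Transfer of cycles}\label{sec: transfer}

Let $K$ be the lift to $X$ of a finite cell structure on $\Lambda\bs X$. Let $L$ be the lift of a triangulation of $M$, fine enough that its simplices have diameter at most $1$. We orient the cells invariantly. Then $C_\bullet(K)$ and $C_\bullet(L)$ are free resolutions of $\C$ for $\Lambda$ and $\Gamma$, and we let the other group act trivially on each. Let $\Sigma_j$ be a set of representatives for the $j$-cells of $K$. For $F\subseteq\Gamma\bs G$ we set
\[
E_g^j(F):=\{\lambda\sigma:\sigma\in\Sigma_j,\ \Gamma g\lambda\in F\}.
\]

A family $(\Theta_g)_{g\in G}$ of linear maps between chain groups of $K$ or $L$ will be called \emph{tame} if it has the next two properties:
\begin{enumerate}[label=(\alph*)]
\item $\Theta_{\theta g}(\theta\sigma)=\theta\,\Theta_g(\sigma)$ for all $\theta\in\Gamma\times\Lambda$ and all cells $\sigma$; and
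\item for each cell $\sigma$, the map $g\mapsto\Theta_g(\sigma)$ is Borel and takes finitely many values on each relatively compact set.
\end{enumerate}
Boundary maps are tame, and so are sums and composites of tame families. To define a tame family on chains of $K$, it suffices to prescribe $\Theta_g(\sigma)$ for $g\in D$ and orbit representatives $\sigma$, subject to (b). Indeed, the equivariant extension satisfies (b) by the choice of $D$. The same applies to $L$ and $D'$.

\begin{lem}\label{lem: chain_maps}
There are tame chain maps $\phi_g\colon C_\bullet(K)\to C_\bullet(L)$ and $\psi_g\colon C_\bullet(L)\to C_\bullet(K)$, a tame family $\eta_g\colon C_\bullet(K)\to C_{\bullet+1}(K)$ and $R>0$ such that
\[
\psi_g\phi_g-1=\partial\eta_g+\eta_g\partial
\]
and $\psi_g(\tau)$ is supported within distance $R$ of $g^{-1}\tau$ for every simplex $\tau$ of $L$.
\end{lem}

\begin{proof}
For each reduced cycle $y$ of $K$ or $L$, choose a chain $c(y)$ with boundary $y$, taking $c(0)=0$. Since $X$ is contractible and $\Lambda$ is cocompact, in $K$ we may arrange that $c(y)$ lies in a neighbourhood of $\supp y$ whose radius is bounded in terms of the diameter of $\supp y$.

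We define the families on the fundamental domains by induction on the degree, extending equivariantly at each step. On vertices, let $\phi_g(\sigma)$ be a fixed vertex of $L$, and let $\psi_g(\tau)$ be the vertex of $K$ nearest to $g^{-1}\tau$, with ties broken by an enumeration. In positive degrees, set $\phi_g(\sigma):=c(\phi_g\partial\sigma)$ and $\psi_g(\tau):=c(\psi_g\partial\tau)$. Lastly, set
\[
\eta_g(\sigma):=c(\psi_g\phi_g\sigma-\sigma-\eta_g\partial\sigma).
\]
In each case the argument of $c$ is a reduced cycle satisfying (b), by induction. So the families are tame. The required identities hold on the fundamental domains, and hence everywhere. The bound on the support of $\psi_g(\tau)$ is preserved by equivariant extension, and passes from one degree to the next by the choice of $c$. There are finitely many degrees.
\end{proof}

\begin{lem}\label{lem: bounded}
Let $F\subseteq\Gamma\bs G$ be relatively compact. Then $\phi_g$ and $\eta_g$ extend to bounded operators on $\ell^2(E_g^j(F))$, and the values of $\phi_g$ there are supported on finitely many $\Gamma$-orbits which do not depend on $g$. Also, $\psi_g$ extends to a bounded operator on $\ell^2(\Gamma\tau)$ for every simplex $\tau$ of $L$.
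\end{lem}

\begin{proof}
If $\Gamma g\lambda\in F$, write $\gamma^{-1}g\lambda=d\in D$. Then $d$ lies in a compact set $Q$ depending only on $F$, and for $\sigma\in\Sigma_j$ we have
\[
\phi_g(\lambda\sigma)=\gamma\phi_d(\sigma),\qquad\eta_g(\lambda\sigma)=\lambda\eta_d(\sigma).
\]
Only finitely many chains $\phi_d(\sigma)$ and $\eta_d(\sigma)$ occur, and each $\gamma$ arises from at most $|\Lambda\cap Q^{-1}Q|$ elements $\lambda$. So both matrices have bounded entries, and boundedly many non-zero entries in each row and column. This proves the first assertion.

Similarly, $\psi_g(\gamma\tau)=\lambda\psi_d(\tau)$ where $\gamma^{-1}g\lambda=d\in D'$, and each $\lambda$ arises from at most $|\Gamma\cap D'D'^{-1}|$ elements $\gamma$.
\end{proof}

By continuity, the identities of Lemma \ref{lem: chain_maps} remain valid for these square summable chains. From now on, $B$ denotes the closure of $\partial\ell^2(\Lambda\Sigma_{k+1})$ in $\ell^2(\Lambda\Sigma_k)$.

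\begin{prop}\label{prop: transfer}
Let $F\subseteq\Gamma\bs G$ be relatively compact and $W$ a field of cycles with $W_g\subseteq\ell^2(E_g^k(F))$.
\begin{enumerate}[label=(\roman*)]
\item If $W_g\cap B=0$ for all $g$, then $\Dim W\leq v\,\beta_k^{(2)}(\Gamma)$.
\item If $W_g\perp B$ for all $g$ and $\Gamma$ is residually finite, then $\Dim W\leq v\,\lb_k(\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite set $T$ of representatives of $k$-simplices of $L$ such that $\phi_g(W_g)\subseteq\ell^2(\Gamma T)$ for all $g$. For $z\in W_g$ we have $\phi_gz\in Z_T$ and
\begin{equation}\label{eq: homotopy}
\psi_g\phi_gz-z=\partial\eta_gz\in B.
\end{equation}
The map $\psi_g$ sends boundaries to boundaries and is bounded on $\ell^2(\Gamma T)$, so $\psi_g(B_T)\subseteq B$. Hence $\phi_gz\in B_T$ forces $z\in B$. Under the hypothesis of (i), it follows that $\phi_g$ composed with the projection onto $Z_T\ominus B_T$ is injective on $W_g$. Lemmas \ref{lem: rank_nullity} and \ref{lem: betti_formula} now give (i).

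For (ii), observe that the cells in $gE_g^k(F)$ project into a compact subset of $M$ independent of $g$. By Lemma \ref{lem: chain_maps} we may therefore enlarge $T$ so that, for all $g$, the chain $\psi_g(\tau)$ involves no cell of $E_g^k(F)$ when $\tau\notin\Gamma T$. Let $U$ be a finite set of representatives for the $(k+1)$-simplices with a face in $\Gamma T$. Consider the following matrices over $\Z[\Gamma]$:
\[
A:=\partial|_{\ell^2(\Gamma T)},\qquad A':=\pr_{\ell^2(\Gamma T)}\circ\,\partial|_{\ell^2(\Gamma U)}.
\]
Set $\rho:=|T|-\rk_\Gamma A-\rk_\Gamma A'+\rk_\Gamma AA'$. This is the dimension of
\[
Y:=\ker A\ominus(\ker A\cap\overline{\im A'}).
\]

\begin{claim}
We have $\Dim W\leq v\rho$.
\end{claim}
\begin{proof}
Let $z\in W_g$. For $w\in\ell^2(\Gamma U)$, the choice of $T$ gives
\[
\langle\psi_gA'w,z\rangle=\langle\psi_g\partial w,z\rangle=\langle\partial\psi_gw,z\rangle=0.
\]
On the other hand, $\langle\psi_g\phi_gz,z\rangle=\|z\|^2$ by (\ref{eq: homotopy}). Thus $\phi_gz\in\overline{\im A'}$ only if $z=0$. So $\pr_Y\phi_g$ is injective on $W_g$, and Lemma \ref{lem: rank_nullity} applies.
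\end{proof}

\begin{claim}
We have $\rho\leq\lb_k(\Gamma)$.
\end{claim}
\begin{proof}
Since $\Gamma$ is countable, there is a chain $(N_i)$ of finite index normal subgroups with trivial intersection and $\limsup_i b_k(N_i)/|\Gamma:N_i|\leq\lb_k(\Gamma)$. In the chain complex of $N_i\bs L$, the cycles supported on $N_i\bs\Gamma T$ form $\ker A_i$, and those among them that are boundaries lie in $\im A_i'$. Hence
\begin{align*}
b_k(N_i)&\geq\dim_{\C}\ker A_i-\dim_{\C}(\ker A_i\cap\im A_i')\\
&=|\Gamma:N_i||T|-\rk_{\C}A_i-\rk_{\C}A_i'+\rk_{\C}A_iA_i'.
\end{align*}
Divide by the index and apply Theorem \ref{thm: approximation}.
\end{proof}
The two claims prove (ii).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We apply Lemma \ref{lem: key} to the cellular Laplacian of $K$. This produces harmonic chains supported over a given subset of $\Gamma\bs G$, whose dimension we then bound by Proposition \ref{prop: transfer}.

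\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\beta$ stand for $\beta_k^{(2)}(\Gamma)$, or for $\lb_k(\Gamma)$ when $\Gamma$ is residually finite. Set $a:=|\Sigma_k|$. The operator $\partial^*\partial+\partial\partial^*$ on $\ell^2(\Lambda\Sigma_k)$ has rank $a-\beta_k^{(2)}(\Lambda)$, and its kernel consists of the cycles orthogonal to $B$. It is given by a matrix whose entries are supported in a finite set $S\subseteq\Lambda$ containing $1$.

Let $F\subseteq\Gamma\bs G$ be a relatively compact Borel set, and let $W_g$ be the kernel of this operator on $\ell^2(E_g^k(F))$. The image of $\ell^2(E_g^k(F))$ is supported on $E_g^k(FS)$. So Lemmas \ref{lem: rank_nullity} and \ref{lem: key} give
\[
\Dim W\geq a\,m(F)-\bigl(a-\beta_k^{(2)}(\Lambda)\bigr)m(FS)\geq\beta_k^{(2)}(\Lambda)m(F)-a\,m(FS\setminus F).
\]
By Proposition \ref{prop: transfer},
\[
\beta_k(X)\,m(F)\leq\beta+\frac av\sum_{s\in S}m(Fs\setminus F).
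\]

Now let $f\colon M\to[0,1]$ be Lipschitz with compact support. We apply this to $F_t:=\{\widehat f>t\}$ and integrate over $0<t<1$. Since $\int_0^1m(F_ts\setminus F_t)\,dt\leq\|\widehat f(\cdot\,s)-\widehat f\|_1$, Lemma \ref{lem: averaging} yields
\begin{equation}\label{eq: functional}
\beta_k(X)\int_Mf\leq\beta+C\int_M|\nabla f|,
\end{equation}
where $C:=av^{-1}\sum_{s\in S}C_s$ does not depend on $\Gamma$. To finish, take $f=\max\{0,1-d(\cdot,\Omega)/t\}$ and let $t\to0$.
\end{proof}

\begin{rem}\label{rem: noncompact}
Inequality (\ref{eq: functional}) holds for every integrable locally Lipschitz $f\colon M\to[0,1]$. To see this, multiply $f$ by compactly supported cut-off functions that increase to $1$ and whose Lipschitz constants tend to zero.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor: Bowen}]
Take $\varepsilon:=\beta_k(X)/C$. Case (i) is immediate. In case (ii), a compact domain $\Omega$ lies in a compact connected submanifold of $M$, whose fundamental group has finitely generated image $\Gamma'\leq\Gamma$. Then $\Omega$ lifts isometrically to $\Gamma'\bs X$, and we apply Theorem \ref{thm: main} to $\Gamma'$.
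\end{proof}

To get a good constant, we attach a different subset of $\Gamma\bs G$ to each orbit of cells.

\begin{proof}[Proof of Theorem \ref{thm: explicit}]
Let $\Lambda\bs\Hy^4$ be the Davis manifold \cite{Dav85} and $K$ the regular tiling $\{5,3,3,5\}$. The quotient has $1,60,144,60,1$ cells in dimensions $0,\dots,4$. Its Euler characteristic is $26$, so $v=26\cdot4\pi^2/3$. The $L^2$-Betti numbers of $\Lambda$ vanish outside degree $2$ \cite[Theorem 5.12]{Luc02}, and hence $\partial_2$ and $\partial_3$ both have rank $59$.

The vertex figure of $K$ is the $600$-cell, so the $2$-cells are regular pentagons with angles $\pi/5$. Their inradius $r$ satisfies $\cosh r=\cos(\pi/10)/\sin(\pi/5)=(1+\sqrt5)/2$. The distance $\ell$ between the midpoints of consecutive sides is given by
\[
\cosh\ell=\cosh^2r-\sinh^2r\cos(2\pi/5)=1+\sqrt5/2,
\]
and thus $\ell<1.4$.

For an edge $e$ of $K$ with midpoint $p_e$, set $F_e:=\{x\in\Gamma\bs G:xp_e\in\Omega\}$. By our normalization, $m(F_e)=\vol(\Omega)$. For a pentagon $\sigma$, let $F_\sigma$ be the intersection of the sets $F_e$ over its five sides.

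\begin{claim}\label{claim: crofton}
We have $m(F_\sigma)\geq\vol(\Omega)-\frac{8\ell}{3\pi}\area(\partial\Omega)$.
\end{claim}
\begin{proof}
For a unit tangent vector $\xi$ of $\Hy^4$, the map $x\mapsto x\xi$ sends $m$ to the volume of $M$ times the uniform probability measure on directions. The mean absolute value of a coordinate on $S^3$ is $4/(3\pi)$. So integrating $df$ along the segment between two points $p,q$ gives
\[
\int_{\Gamma\bs G}|f(xp)-f(xq)|\,dm(x)\leq\frac{4\,d(p,q)}{3\pi}\int_M|\nabla f|
\]
for smooth compactly supported $f$. Let $f$ approximate $1_\Omega$. For consecutive sides $e,e'$ the sets $F_e$ and $F_{e'}$ have equal measure, so we obtain $m(F_e\setminus F_{e'})\leq\frac{2\ell}{3\pi}\area(\partial\Omega)$. Four such steps visit all the sides.
\end{proof}

Let $E_g^1$ and $E_g^2$ be the sets of edges and of pentagons attached to these subsets as in Lemma \ref{lem: key}. Every side of a pentagon in $E_g^2$ belongs to $E_g^1$. Hence the field $V$ of cycles in $\ell^2(E_g^2)$ satisfies
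\begin{align*}
\Dim V&\geq\sum_{\sigma\in\Sigma_2}m(F_\sigma)-59\vol(\Omega),\\
\Dim(V\cap B)&\leq\sum_{\sigma\in\Sigma_2}m(F_\sigma)\langle\pr_B\sigma,\sigma\rangle .
\end{align*}
The numbers $1-\langle\pr_B\sigma,\sigma\rangle$ are non-negative and add up to $144-59=85$. Applying Proposition \ref{prop: transfer}(i) to $V\ominus(V\cap B)$, and using Claim \ref{claim: crofton}, we get
\[
26\cdot\frac{4\pi^2}{3}\,\beta_2^{(2)}(\Gamma)\geq26\vol(\Omega)-85\cdot\frac{8\ell}{3\pi}\area(\partial\Omega).
\]
Since $\frac{85}{26}\cdot\frac{8\cdot1.4}{3\pi}<4$, the theorem follows.
\end{proof}

\section{New Finiteness Criteria}\label{sec: criteria}

In this section we assume that $\beta_k(X)>0$, and no constant depends on $\Gamma$. When $\beta_k^{(2)}(\Gamma)$ is positive, Theorem \ref{thm: main} says nothing about domains of small volume. So we first show that almost constant functions cannot concentrate where $M$ is thin. Let $M_{\geq\mu}$ be the image in $M$ of the points that every non-trivial element of $\Gamma$ moves by at least $\mu$. The compactness argument below is in the spirit of \cite{Gel18}.

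\begin{lem}\label{lem: thin}
There are $\mu,C_1>0$ such that for every geometric subgroup $\Gamma$ and every integrable locally Lipschitz $f\geq0$ on $M$,
\[
\int_Mf\leq C_1\Bigl(\int_{M_{\geq\mu}}f+\int_M|\nabla f|\Bigr).
\]
\end{lem}

\begin{proof}
Suppose not. Then there are groups $\Gamma_j$ and functions $f_j\geq0$ of integral $1$ on $M_j:=\Gamma_j\bs X$ such that both $\int|\nabla f_j|$ and the integral of $f_j$ over $(M_j)_{\geq1/j}$ tend to zero. Let $\nu_j$ be the image of the probability measure $\widehat f_j\,dm$ under the map $\Gamma_jg\mapsto g^{-1}\Gamma_jg$. Let $\nu$ be a weak limit point of the $\nu_j$ on $\Sub(G)$. It is conjugation invariant by Lemma \ref{lem: averaging}(ii).

Let $\mathcal S_j$ be the set of geometric subgroups having a non-trivial element that moves some point of $\supp\chi$ by less than $1/j$. If $g^{-1}\Gamma_jg\notin\mathcal S_j$, then $g\supp\chi$ projects into $(M_j)_{\geq1/j}$. So Lemma \ref{lem: averaging}(i), applied to $f_j$ times the indicator of this set, shows that $\nu_j(\overline{\mathcal S_j})\to1$. The sets $\overline{\mathcal S_j}$ are closed and decreasing, and hence $\nu$ is carried by their intersection $\mathcal S$.

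\begin{claim}
The identity component $H^0$ of any $H\in\mathcal S$ is nilpotent and non-compact.
\end{claim}
\begin{proof}
Write $H=\lim H_j$ with $H_j\in\mathcal S_j$, and let $U$ be the neighbourhood in Theorem \ref{thm: quoted}(i). Elements of $H\cap U$ are limits of elements of $H_j\cap U$, so their iterated commutators of length $\dim G+1$ are trivial. Thus $H\cap U$ generates a nilpotent group, and this group contains $H^0$.

Along a subsequence, the non-trivial elements of $H_j$ given by the definition of $\mathcal S_j$ converge to an element fixing a point of $X$. This limit lies in a compact group, so it has positive powers arbitrarily close to $1$. As the $H_j$ are torsion-free, after taking powers and a further subsequence we find $1\neq\gamma_j\in H_j$ with $\gamma_j\to1$.

Suppose that $H^0$ is compact. It is open in $H$, so it has a compact neighbourhood $Q$ in $G$ whose boundary misses $H$. The group $\langle\gamma_j\rangle$ is infinite and discrete, so there is a least $n_j\geq0$ with $\gamma_j^{n_j+1}\notin Q$. Any limit point of $\gamma_j^{n_j}$ lies in $H\cap\partial Q$, which is absurd.
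\end{proof}

The map $H\mapsto H^0$ is equivariant. It is also Borel, being the pointwise limit of the lower semicontinuous maps $H\mapsto\overline{\langle H\cap U_n\rangle}$ for a decreasing basis $(U_n)$ of open identity neighbourhoods. Applying Theorem \ref{thm: quoted}(ii) to the image of $\nu$, we see that the amenable radical of $G$ is not compact. By Theorem \ref{thm: quoted}(iii), this contradicts $\beta_k^{(2)}(\Lambda)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: eigenvalues}]
Let $\varepsilon\leq1$, and let $u_1,\dots,u_N$ be orthonormal functions in the spectral subspace for $[0,\varepsilon]$. They are smooth, and $\rho:=\sum_i|u_i|^2$ satisfies
\[
\int_M\rho=N,\qquad\int_M|\nabla\rho|\leq2\sum_i\|u_i\|_2\|\nabla u_i\|_2\leq2N\sqrt\varepsilon .
\]
Every $u$ in their span has $\|\Delta^ju\|_2\leq\|u\|_2$ for all $j$. Balls of radius $\mu/4$ centred in $M_{\geq\mu}$ are isometric to balls in $X$, and $X$ has a compact quotient. So interior elliptic estimates give $C_2$ such that $|u(y)|^2\leq C_2\|u\|_2^2$ for $y\in M_{\geq\mu}$. Taking $u=\sum_i\overline{u_i(y)}u_i$, we get $\rho\leq C_2$ on $M_{\geq\mu}$.

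Now apply (\ref{eq: functional}) and Remark \ref{rem: noncompact} to $f=\min\{1,\rho/C_2\}$. We obtain
\[
\beta_k(X)\int_{M_{\geq\mu}}\rho\leq C_2\,\beta_k^{(2)}(\Gamma)+2CN\sqrt\varepsilon .
\]
Together with Lemma \ref{lem: thin} for $\rho$, this gives $N\leq C_3(\beta_k^{(2)}(\Gamma)+N\sqrt\varepsilon)$, with $C_3$ independent of $\varepsilon$. If $C_3\sqrt\varepsilon\leq1/2$, then $N\leq2C_3\beta_k^{(2)}(\Gamma)$.

Finally, if the spectral subspace has finite dimension and $\lambda_0(M)=0$, then $0$ is an eigenvalue. A corresponding eigenfunction is a non-zero constant in $L^2(M)$, so the volume is finite.
\end{proof}

For the rest of the paper, $X$ is $\Hy^{2k}$ or $\Hy^k_{\C}$ with $k\geq2$. A cocompact geometric subgroup exists by \cite{Bor63}, and $\beta_k(X)>0$ by \cite[Theorem 5.12]{Luc02}. We decrease $\mu$ below the Margulis constant, which does not affect Lemma \ref{lem: thin}. The next lemma uses the connectedness of the thick part, as in \cite{Sch82,BC94}.

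\begin{lem}\label{lem: dichotomy}
There is $c_1>0$ such that if $M$ has infinite volume, then every compact smooth domain $\Omega\subseteq M$ satisfies $\area(\partial\Omega)\geq c_1\min\{1,\vol(\Omega)\}$.
\end{lem}

\begin{proof}
We first recall why $M_{\geq\mu}$ is connected and non-compact; see \cite[\S10]{BGS85} and \cite[\S3.5]{Bowd95} for the structure of the thin part. The preimage of $M\setminus M_{\geq\mu}$ in $X$ is a locally finite union of open sets $U_P$ with disjoint closures, indexed by maximal elementary subgroups $P$. The boundary of $U_P$ is crossed exactly once by each geodesic issuing from the fixed point of $P$ in the parabolic case, and by each ray leaving the axis perpendicularly in the loxodromic case. As $\dim X\geq3$, each $\partial U_P$ is connected, and therefore so is $M_{\geq\mu}$. If $M_{\geq\mu}$ were compact, its complement would have finitely many components, each with compact boundary. These would be tubes or cusps of finite volume, and $M$ would have finite volume.

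For $y\in M_{\geq\mu}$, let $O_y$ be the ball of radius $\mu/4$ about $y$. All these balls are isometric to one ball of $X$. So they satisfy a uniform relative isoperimetric inequality
\[
\min\{\vol(O_y\cap\Omega),\vol(O_y\setminus\Omega)\}\leq C_4\area(O_y\cap\partial\Omega).
\]
The proportion of $O_y$ occupied by $\Omega$ is continuous in $y$ and vanishes outside a compact set. If it equals $1/2$ somewhere, then $\area(\partial\Omega)\geq\vol(O_y)/(2C_4)$.

Otherwise the proportion is less than $1/2$ on all of $M_{\geq\mu}$. The balls centred at a maximal $\mu/4$-separated subset of $M_{\geq\mu}$ cover it, with multiplicity bounded in terms of $X$ and $\mu$. Summing over them gives $\vol(\Omega\cap M_{\geq\mu})\leq C_5\area(\partial\Omega)$. Lemma \ref{lem: thin}, applied to Lipschitz approximations of $1_\Omega$, then yields $\vol(\Omega)\leq C_1(C_5+1)\area(\partial\Omega)$.
\end{proof}

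\begin{proof}[Proof of Theorem \ref{thm: exponent}]
We may assume that $\beta:=\beta_k^{(2)}(\Gamma)$ is finite. If $\vol(\Omega)\leq1$, then $\area(\partial\Omega)\geq c_1\vol(\Omega)$ by Lemma \ref{lem: dichotomy}. If not, then $\area(\partial\Omega)\geq c_1$, and Theorem \ref{thm: main} gives
\[
\beta_k(X)\vol(\Omega)\leq(\beta/c_1+C)\area(\partial\Omega).
\]
This proves the bound on $h(M)$. By \cite{Sul87,Cor90}, $\lambda_0(M)$ equals $\delta(\Gamma)(\delta_X-\delta(\Gamma))$ if $\delta(\Gamma)\geq\delta_X/2$, and equals $\delta_X^2/4$ otherwise. In both cases
\[
\delta_X-\delta(\Gamma)\geq\frac{\lambda_0(M)}{\delta_X}\geq\frac{h(M)^2}{4\delta_X},
\]
and the second bound follows after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: fp}]
A group with $r$ defining relators has a free resolution of rank $r$ in degree $2$, so its second $L^2$-Betti number is at most $r$. Theorem \ref{thm: exponent} with $k=2$ gives the second assertion. For the first, pass to a torsion-free subgroup of finite index by Selberg's lemma. It is finitely presented and has the same critical exponent.
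\end{proof}

\begin{rem}\label{rem: sharp}
For $\Hy^{2k}$, the power $2$ in Theorem \ref{thm: exponent} and Corollary \ref{cor: fp} cannot be lowered. Cut a closed hyperbolic $2k$-manifold along a two-sided non-separating totally geodesic hypersurface \cite{Mil76}, and glue $j$ copies of the result in a row. This is the convex core of a manifold $\Gamma_j\bs\Hy^{2k}$ of infinite volume. The core has a triangulation with $O(j)$ simplices, so $\beta_k^{(2)}(\Gamma_j)$ and the number of relators are $O(j)$. A tent function along the row has Rayleigh quotient $O(j^{-2})$, whence $\delta_X-\delta(\Gamma_j)=O(j^{-2})$.

The hypotheses are needed as well. An infinite cyclic cover of a finite volume hyperbolic manifold has $\lambda_0=0$, and hence maximal critical exponent. In dimension $4$ such a cover can have finitely generated fundamental group \cite{JNW21}. In dimensions $3$ and $5$ it can have the homotopy type of a finite complex, because there are hyperbolic manifolds fibring over the circle (see \cite{IMM23}).
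\end{rem}

\end{document}
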